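\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\theorembodyfont{\slshape}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\ep}{\epsilon}
\newcommand{\ind}{\mathbf 1}
\newenvironment{proof}{\noindent{\scshape Proof.}}{\hspace{2mm} $\square$ \par\medskip}

\title{A short proof of survival for a patch \\ model with sexual reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 We consider Lanchier's metapopulation model, in which each integer is a patch of capacity $N$ and every birth requires two parents
 from a common patch.
 His survival theorem gives two conditions on the birth rates under which the nearest neighbor process, started from one full patch,
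 dies out with probability at most $\exp (- c \sqrt N)$.
 We give one short proof for both conditions, and obtain the bound $\exp (- cN)$, which is optimal up to the constant.
 The proof places inside the population a chain of subpopulations with binomial sizes, each of which is sustained by its neighbors in
 the chain.
 The only probability estimates are Hoeffding's inequality and a contour count.
 We also give short proofs of sharper forms of his two extinction theorems.
\end{abstract}

\section{Introduction}

 A sparse population that reproduces sexually may decline just because its members seldom meet.
 This is a basic example of a strong Allee effect.
 Particle systems with such a birth mechanism were studied by Noble \cite{noble} and Neuhauser \cite{neuhauser}, and
 Lanchier \cite{lanchier} introduced a version in which the population is divided into patches.
 He found that a population founded by one large patch can survive with high probability under nearest neighbor dispersal, and yet
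 die out with high probability under long range dispersal.

 Survival is the harder half of this statement.
 The argument in \cite{lanchier} treats two parameter regions separately and takes fourteen lemmas.
 It controls hitting and exit times through exponential supermartingales and upcrossing counts, and then uses a block construction.
 Foxall and Lanchier \cite{foxall_lanchier} later took another route.
 They construct dual processes for both the particle system and an infinite system of mean-field equations, couple the two duals to show
 that the first system is close to the second, and again conclude with a block construction.

 The proof given here needs no martingale, no dual process and no approximation theorem for the interacting system.
 All of its estimates concern systems of independent two-state Markov chains, which we call colonies.
 The interaction enters once, in a deterministic argument: if the colonies along an oriented path are not much smaller than their means,
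 then they contain enough parents to account for all of their own births, so they are part of the true population.

 Several ingredients are borrowed.
 Independent sites with deterministic time-dependent rates are a classical tool for mean-field limits; see Sznitman \cite{sznitman} and,
 for spin systems, Fern\'andez, Fontes and Neves \cite{ffn} and Barbour, McVinish and Pollett \cite{bmp}.
 These authors bound the discrepancy between the independent and interacting systems over a finite time.
 We lower the rates slightly instead, and get an exact inclusion for all times.
 The density levels $1/2$ and $c_+$ used below, the drift inequalities at these levels, and the recourse to oriented percolation come
 from \cite{lanchier}.
 The contour count is the standard one \cite[Section 10]{durrett}, and is included for completeness.

\section{Model description and main results}

 Fix integers $N \geq 2$ and $M \geq 1$ and birth parameters $a, b \geq 0$.
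 Patch $x \in \Z$ consists of the locations $\x = (x, j)$ with $1 \leq j \leq N$.
 We write $\eta_t$ for the set of occupied locations at time $t$, and $\xi_t (x)$ for the number of them in patch $x$.
 An occupied location is vacated at rate one, and an empty location in patch $x$ is filled at rate
\begin{equation}
\label{eq:rate}
 \Lambda_x (\xi) \ := \ a \,q (\xi (x)) + \frac{b}{2M} \sum_{0 < |y - x| \leq M} q (\xi (y))
 \qquad \hbox{where} \qquad q (k) \ := \ \frac{k \,(k - 1)}{N (N - 1)}.
\end{equation}
 Note that $\Lambda_x \leq a + b$.
 Also, since $N q (k) \leq k$, the total birth rate is at most $a + b$ times the population size, so a finite population does not explode.
 Let $\0$ be the empty configuration, and let $\ind_x$ be the configuration with patch $x$ full and all other patches empty.
 When $a > 4$, the equation $a v (1 - v) = 1$ for the equilibrium density of an isolated patch has the two roots
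 $$ c_{\pm} \ := \ \frac{1}{2} \pm \sqrt{\frac{1}{4} - \frac{1}{a}}, \qquad \hbox{which satisfy} \qquad c_- + c_+ = 1 \quad \hbox{and} \quad a \,c_- c_+ = 1. $$
 Our main purpose is to prove the following result.
\begin{theor} --
\label{th:survival}
 Let $M = 1$, and suppose that one of the following holds:
 $$ \hbox{(A1)} \ \ b > 8, \qquad \qquad \hbox{(A2)} \ \ a > 4 \ \hbox{and} \ b > 2 a^3 c_-^4. $$
 Then there is $c = c (a, b) > 0$ such that, for all large $N$,
 $$ P \,(\xi_t = \0 \ \hbox{for some} \ t > 0 \ | \ \xi_0 = \ind_x) \ \leq \ \exp (- c N). $$
\end{theor}
 This is Theorem 1 of \cite{lanchier} with $N$ in place of $\sqrt N$.
 The order $N$ is the correct one, since the first $N$ jumps are all deaths with probability at least $(1 + a + b)^{-N}$.
 The corresponding theorem of \cite{foxall_lanchier} states that the extinction probability tends to zero when $a + b/2 > 4$ and $b > 2$.
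 That region contains (A1) and some parameters not covered here, but it omits part of (A2), for instance $a = 6$ and $b = 1$.

 The two extinction theorems of \cite{lanchier} also have short proofs, which are independent of the proof of Theorem \ref{th:survival}.
 The first concerns small birth parameters.
\begin{theor} --
\label{th:extinction}
 Suppose that $\rho := (a + b) N / (4 (N - 1)) < 1$.
 Then, for every initial configuration, every location $\x$ and every $t \geq 0$,
 $$ P \,(\x \in \eta_t) \ \leq \ (1 + 4t) \exp (- (1 - \rho) \,t). $$
\end{theor}
 When $a + b < 4$, the right-hand side tends to zero as $t \to \infty$ uniformly over large $N$, which gives Theorem 2 of \cite{lanchier}.
 Convergence to the empty configuration for fixed large $N$ was established by a block construction in \cite{foxall_lanchier}.
 The second extinction theorem concerns long range dispersal.
\begin{theor} --
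\label{th:range}
 For all values of the parameters,
 $$ P \,(\xi_t \neq \0 \ \hbox{for all} \ t > 0 \ | \ \xi_0 = \ind_x) \ \leq \ \frac{b K}{2 \sqrt M}
    \qquad \hbox{where} \qquad K \ := \ \sum_{j = 1}^N \ \sum_{i = 0}^{N - j} \ (a/4)^i. $$
\end{theor}
 The sum $K$ is at most $N (1 - a/4)^{-1}$ if $a < 4$, equals $N (N + 1)/2$ if $a = 4$, and is at most $(a/4 - 1)^{-2} (a/4)^{N + 1}$ if $a > 4$.
 This gives the three bounds in Theorem 3 of \cite{lanchier}, with $M^{-1/2}$ in place of $M^{-1/3}$.

\section{Proof of Theorem \ref{th:survival}}

 In this section $M = 1$ and, by translation invariance, $\xi_0 = \ind_0$.
 Give each location a rate one Poisson process of death marks on $\R_+$, and a Poisson process of birth marks $(t, r)$ on
 $\R_+ \times (0, a + b)$ with unit intensity, all independent.
 A death mark vacates its location.
 A birth mark $(t, r)$ in patch $x$ is accepted if $r \leq \Lambda_x (\xi_{t-})$, in which case its location becomes or remains occupied.
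 This constructs the process.
 The proof has four steps. \medskip

\noindent {\bf Step 1} -- We choose two deterministic density profiles: one falls from 1 to a level $\theta$, and the other rises from 0
 to above $\theta$.
 Only this step uses (A1) or (A2). \smallskip

\noindent {\bf Step 2} -- From the marks we build colonies of independent locations whose mean densities are these profiles.
 A colony is very unlikely to fall much below its mean. \smallskip

\noindent {\bf Step 3} -- An infinite chain of colonies that do not fall much below their means lies inside $\eta_t$. \smallskip

\noindent {\bf Step 4} -- Such a chain exists with high probability. \medskip

\noindent We begin by fixing constants $\theta$ and $\beta$ as follows:
 $$ \begin{array}{lll}
    \hbox{under (A1):} & \theta := 1/2 & \hbox{and} \quad 4 < \beta < b/2, \vspace*{3pt} \\
    \hbox{under (A2):} & \theta := c_+ & \hbox{and} \quad c_- / c_+^3 = a^3 c_-^4 < \beta < b/2. \end{array} $$
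 The rising profile $p$ and its birth rate $\lambda$ are defined by
\begin{equation}
\label{eq:profile}
 p' \ = \ \lambda \,(1 - p) - p, \qquad \lambda \ := \ a p^2 + \beta \theta^2, \qquad p (0) = 0.
\end{equation}
 With $t_0 := \ln (1/\theta)$, the falling profile and its birth rate are
 $$ p_0 (t) \ := \ \max \,(e^{-t}, \theta), \qquad \lambda_0 (t) := 0 \ \ \hbox{for} \ t \leq t_0, \qquad
    \lambda_0 (t) := \frac{\theta}{1 - \theta} \ \ \hbox{for} \ t > t_0, $$
 so that $p_0' = \lambda_0 (1 - p_0) - p_0$ for $t \neq t_0$.
\begin{lemma} --
\label{lem:profile}
 The function $p$ is increasing, stays below 1, and reaches $\theta$ at a finite time $T$.
 Moreover,
\begin{equation}
\label{eq:source}
 \theta / (1 - \theta) \ \leq \ a \theta^2 + 2 \beta \,p (t_0)^2.
\end{equation}
\end{lemma}
\begin{proof}
 We have $p' = F (p)$, where $F (v) := (a v^2 + \beta \theta^2)(1 - v) - v$.
 Since $F (1) < 0$, the first assertion follows once we know that $F > 0$ on $[0, \theta]$.

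 Under (A1), we have $\beta \theta^2 > 1$, so $F (v) > 1 - 2v$ on $[0, 1)$.
 Hence $F > 0$ on $[0, 1/2]$ and $p (t) \geq (1 - e^{-2t})/2$.
 At $t_0 = \ln 2$ this gives $2 \beta \,p (t_0)^2 \geq 8 \,(3/8)^2 > 1$, which implies \eqref{eq:source}.

 Under (A2), for $v \in [0, c_-]$ we have $F (v) \geq \beta c_+^3 - c_- > 0$.
 For $v \in [c_-, c_+]$ we have $a v (1 - v) \geq 1$, so $F (v) \geq \beta \theta^2 (1 - v) > 0$.
 Finally, \eqref{eq:source} holds because $\theta / (1 - \theta) = a \theta^2$.
\end{proof}

\noindent The gap between $\beta$ and $b/2$ leaves room for fluctuations.
 Define $\ep \in (0, \theta)$ by
\begin{equation}
\label{eq:epsilon}
 3 \,(a + b) \,\ep \ = \ (b/2 - \beta) \,\min \,(\theta, p (t_0))^2,
\end{equation}
 and note that $T$ and $\ep$ do not depend on $N$.
 For the second step, let $I_0 := [0, 2T]$ and, for $n \geq 1$,
 $$ I_n := [(n - 1) T, (n + 2) T], \qquad p_n (t) := p (t - (n - 1) T), \qquad \lambda_n (t) := \lambda (t - (n - 1) T). $$
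 By Lemma \ref{lem:profile}, for all $n \geq 0$ we have $\lambda_n \leq a + b$ and
\begin{equation}
\label{eq:mature}
 p_n (t) \ \geq \ \theta \quad \hbox{for all} \quad t \in [nT, (n + 2) T].
\end{equation}
 To each site $(x, n)$ of
 $$ H \ := \ \{(x, n) \in \Z^2 : |x| \leq n \ \hbox{and} \ x + n \ \hbox{is even} \} $$
 we attach a {\bf colony}, which is a subset of patch $x$ that evolves during the time window $I_n$.
 Colony $(0, 0)$ starts full and all the others start empty.
 Colony $(x, n)$ reads the same marks in patch $x$ as the process does, except that it accepts a birth mark $(t, r)$ if and only if
 $r \leq \lambda_n (t)$.

 The $N$ locations of a colony are thus independent two-state chains.
 Each is occupied at time $t$ with probability $p_n (t)$, since this probability and $p_n$ both solve the linear equation
 $u' = \lambda_n (1 - u) - u$ with the same initial value.
 Call $(x, n)$ {\bf good} if its colony has size at least $N (p_n (t) - \ep)$ for all $t \in I_n$, and {\bf bad} otherwise.
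\begin{lemma} --
\label{lem:good}
 There is $C = C (a, b)$ such that each site is bad with probability at most
 $$ \gamma \ := \ C \exp (- \ep^2 N / 2). $$
\end{lemma}
\begin{proof}
 Cut $I_n$ into $C := \lceil 6T (1 + a + b) / \ep \rceil$ intervals of equal length $h$, so that $(1 + a + b) \,h \leq \ep/2$.
 The number $B$ of locations that belong to the colony throughout one such interval $[s, s + h]$ is binomial with parameters $N$ and
 $\pi := p_n (s) \,e^{-h}$.
 Since $p_n' \leq a + b$,
 $$ p_n (t) \ \leq \ p_n (s) + (a + b) \,h \ \leq \ \pi + \ep/2 \quad \hbox{for all} \quad t \in [s, s + h]. $$
 A failure in this interval therefore forces $B \leq N (\pi - \ep/2)$.
 Now apply Hoeffding's inequality \cite{hoeffding}, namely $P \,(B \leq N (\pi - \delta)) \leq \exp (- 2 \delta^2 N)$ for $\delta > 0$,
 and sum over the $C$ intervals.
\end{proof}

\noindent The third step is the heart of the proof.
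 A {\bf good path} is a finite or infinite sequence of good sites $(x_n, n)$, $n = 0, 1, \ldots$, with $x_0 = 0$ and $|x_{n + 1} - x_n| = 1$.
 Along such a path, each colony relies first on its predecessor and then on its successor, while colony $(0, 0)$ relies on both of its neighbors.
\begin{lemma} --
\label{lem:chain}
 Let $N \geq 1/\ep$.
 Almost surely, if $(-1, 1)$ and $(1, 1)$ are good and there is an infinite good path, then $\xi_t \neq \0$ for all $t$.
\end{lemma}
\begin{proof}
 We may assume that the marks occur at distinct times, none of them a multiple of $T$.
 Retain the colonies $(x_n, n)$ of the path, and also colony $(- x_1, 1)$ with its window shortened to $[0, 2T]$.
 We claim that each retained colony is contained in $\eta_t$ throughout its window.
 The lemma follows, because \eqref{eq:mature} then gives $\xi_t (x_n) \geq N (\theta - \ep) > 0$ for $t \in [nT, (n + 2) T]$.

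 Each inclusion holds at the start of its window and is preserved by death marks.
 Only finitely many marks concern the retained colonies in any bounded time interval.
 So if the claim is false, it first fails at a birth mark $(t, r)$ that is accepted by a retained colony $(x, n)$ and rejected by the
 process, and then
\begin{equation}
\label{eq:failure}
 \Lambda_x (\xi_{t-}) \ < \ \lambda_n (t).
\end{equation}
 Let $(y, m)$ be any retained colony whose window contains $t$.
 It is good, and contained in the process before time $t$, so $u := \xi_{t-} (y) / N \geq p_m (t) - \ep$.
 Hence $u^2 \geq p_m (t)^2 - 2 \ep$, and
\begin{equation}
\label{eq:pairs}
 q (\xi_{t-} (y)) \ = \ u^2 - \frac{u (1 - u)}{N - 1} \ \geq \ u^2 - \frac{1}{N} \ \geq \ p_m (t)^2 - 3 \ep.
\end{equation}

 Suppose that $n \geq 1$.
 Take $m = n - 1$ if $t < (n + 1) T$, which is always the case for colony $(- x_1, 1)$, and take $m = n + 1$ otherwise.
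 Then $x_m$ is adjacent to $x$ and $t \in [mT, (m + 2) T]$, so $p_m (t) \geq \theta$.
 Applying \eqref{eq:pairs} to $(x, n)$ and $(x_m, m)$, and then \eqref{eq:epsilon}, we get
 $$ \Lambda_x (\xi_{t-}) \ \geq \ a \,p_n (t)^2 + (b/2) \,\theta^2 - 3 (a + b) \,\ep \ \geq \ a \,p_n (t)^2 + \beta \theta^2 \ = \ \lambda_n (t). $$

 Suppose that $n = 0$.
 Then $t > t_0$, because \eqref{eq:failure} requires $\lambda_0 (t) > 0$, and so $p_1 (t) \geq p (t_0)$.
 Applying \eqref{eq:pairs} to $(0, 0)$ and $(\pm 1, 1)$, and then \eqref{eq:epsilon} and \eqref{eq:source}, we get
 $$ \Lambda_0 (\xi_{t-}) \ \geq \ a \theta^2 + b \,p (t_0)^2 - 3 (a + b) \,\ep \ \geq \ a \theta^2 + 2 \beta \,p (t_0)^2 \ \geq \ \lambda_0 (t). $$
 Both cases contradict \eqref{eq:failure}, which proves the claim.
\end{proof}

\noindent It remains to find an infinite good path.
\begin{lemma} --
\label{lem:contour}
 If $\gamma \leq 6^{-8}$, then the probability that $(0, 0)$ is good but there is no infinite good path is at most $162 \sqrt \gamma$.
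\end{lemma}
\begin{proof}
 Split $H$ into two classes according to the parity of $\lfloor n/2 \rfloor$.
 Two sites of one class in the same patch have levels at least four apart, hence disjoint windows.
 The colonies of one class are therefore independent, and any $k$ given sites are all bad with probability at most $\gamma^{k/2}$.

 On the event in the statement, the set $W$ of sites reached by good paths contains $(0, 0)$, and it is finite by K\"onig's lemma.
 Replace each $(x, n) \in W$ by the square with corners $(x \pm 1, n)$ and $(x, n \pm 1)$.
 The outer boundary of the union of these squares is a circuit of $\ell \geq 4$ diagonal steps through $(0, -1)$.
 Traversed counterclockwise from that point, it starts with a step to $(1, 0)$, so there are at most $3^{\ell}$ possible circuits of length $\ell$.

 Exactly half of the steps go to the left.
 Each of these has below it the square of some $(x, n) \in W$, and above it the square of a site $(x \pm 1, n + 1) \notin W$, which must be bad.
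 A square has two lower sides, so the circuit determines at least $\ell/4$ distinct bad sites.
 The probability is thus at most $\sum_{\ell \geq 4} \,(3 \gamma^{1/8})^{\ell} \leq 162 \sqrt \gamma$.
\end{proof}

\noindent By Lemma \ref{lem:chain}, extinction requires either that one of the three sites $(0, 0)$, $(\pm 1, 1)$ be bad or that the event of
 Lemma \ref{lem:contour} occur.
 For all large $N$, we conclude that
 $$ P \,(\xi_t = \0 \ \hbox{for some} \ t > 0 \ | \ \xi_0 = \ind_0) \ \leq \ 3 \gamma + 162 \sqrt \gamma \ \leq \ \exp (- \ep^2 N / 5), $$
 which proves Theorem \ref{th:survival}.

\section{Proof of Theorem \ref{th:range}}

 We keep the reduction made in \cite{lanchier}: survival requires a collision, meaning that two emigrants from the initial patch land in
 the same patch.
 Let $X_t$ be the size of an isolated patch, with $X_0 = N$.
 It jumps from $k$ to $k - 1$ at rate $k$, and to $k + 1$ at rate
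 $$ a \,q (k)(N - k) \ \leq \ a k \,(k/N)(1 - k/N) \ \leq \ (a/4) \,k. $$
 Given this chain, let emigrants be produced at rate $b N q (X_t) \leq b X_t$, each landing independently and uniformly in one of the $2M$
 neighboring patches.
 Let $S$ be their total number.
 A lone individual cannot reproduce, so this describes all the births in the process until the first collision.
\begin{lemma} --
\label{lem:emigrants}
 The chain $X_t$ hits zero almost surely, and $E S \leq b K$.
\end{lemma}
\begin{proof}
 Let $d_j := \sum_{i = 0}^{N - j} \,(a/4)^i$ and $d_{N + 1} := 0$, so that $d_j = 1 + (a/4) \,d_{j + 1}$.
 The function $g (k) := d_1 + \cdots + d_k$ is nonnegative, and its drift at $k \geq 1$ is at most $(a/4) \,k \,d_{k + 1} - k \,d_k = - k$.
 Dynkin's formula gives $E \int_0^{\infty} X_t \,dt \leq g (N) = K$, which implies both assertions.
\end{proof}

\noindent Without a collision, the initial patch and its finitely many emigrants all die.
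 Any two emigrants collide with probability $1/(2M)$, so the survival probability is at most
 $$ E \,\min \bigg(1, \frac{S^2}{4M} \bigg) \ \leq \ \frac{E S}{2 \sqrt M} \ \leq \ \frac{b K}{2 \sqrt M}, $$
 where we used $\min \,(1, z^2) \leq z$ for $z \geq 0$.
 This proves Theorem \ref{th:range}.

\section{Proof of Theorem \ref{th:extinction}}

 In place of the dual process used in \cite{lanchier}, we follow the fraction of occupied pairs, whose mean satisfies a closed linear inequality.
 Let $\mu (t) := \sup_x E \,q (\xi_t (x))$, and note from \eqref{eq:rate} that $E \,\Lambda_x (\xi_t) \leq (a + b) \,\mu (t)$.
\begin{lemma} --
\label{lem:pairs}
 For every initial configuration, $\mu (t) \leq \exp (- 2 (1 - \rho) \,t)$.
\end{lemma}
\begin{proof}
 Since $q (k + 1) - q (k) = 2k / (N (N - 1))$, the drift of $q (\xi (x))$ when $\xi (x) = k$ is
 $$ \frac{2k \,(N - k)}{N (N - 1)} \ \Lambda_x (\xi) - 2 q (k) \ \leq \ \frac{N}{2 (N - 1)} \ \Lambda_x (\xi) - 2 q (k). $$
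 Taking expectations, we find that the derivative of $e^{2t} E \,q (\xi_t (x))$ is at most $2 \rho \,e^{2t} \mu (t)$.
 Integrating and taking the supremum over $x$ gives
 $$ e^{2t} \mu (t) \ \leq \ 1 + 2 \rho \int_0^t e^{2s} \mu (s) \,ds, $$
 and Gronwall's inequality finishes the proof.
\end{proof}

\noindent Finally, $f (t) := P \,(\x \in \eta_t)$ satisfies $f' \leq (a + b) \,\mu - f$.
 When $\rho < 1$ we have $a + b < 4$, so
 $$ f (t) \ \leq \ e^{-t} + 4 \int_0^t e^{- (t - s)} \,e^{- 2 (1 - \rho) s} \,ds \ \leq \ (1 + 4t) \,e^{- (1 - \rho) t}. $$
 This proves Theorem \ref{th:extinction}.

\end{document}
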